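\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\sZ}{\mathbb{Z}}
\newcommand{\sR}{\mathbb{R}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\title{A short proof of the regularity of the time constant for supercritical Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}: Keep each edge of $\sZ^d$, $d\geq 2$, independently with probability $p>p_c(d)$. Inside the infinite cluster, the graph distance from $0$ to $nx$ is asymptotic to $n\mu_p(x)$. Dembin proved that, away from $p_c(d)$, the map $p\mapsto\mu_p$ has a modulus of continuity of order $t|\log t|$. Cerf and Dembin later removed the logarithm. We give a short proof of the Lipschitz bound, and hence of both results. We freeze a supercritical configuration of smaller parameter and apply Russo's formula to the remaining edges only. The cost of closing one of these edges is bounded by the volume of a box. The proof needs no renormalization scheme, no truncation of the distance and no large deviation estimate for it.

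\section{Introduction}

First passage percolation goes back to Hammersley and Welsh \cite{HW}. The edges of $\sZ^d$, $d\geq2$, receive i.i.d.\ passage times with law $G$, and $T(x,y)$ is the least total time of a path from $x$ to $y$. Under suitable assumptions $T(0,nx)/n$ tends to a deterministic limit $\mu_G(x)$, the time constant. Infinite passage times may be allowed, provided that the edges with a finite time percolate: see Garet and Marchand \cite{GM04} and Cerf and Th\'eret \cite{CT}. For the law $p\delta_1+(1-p)\delta_\infty$, with $p$ above the critical parameter $p_c(d)$, the time $T$ is the graph distance of Bernoulli bond percolation, or chemical distance. We then write $\mu_p$ for the time constant.

The continuity of $G\mapsto\mu_G$ for finite passage times is due to Cox \cite{Cox}, Cox and Kesten \cite{CK} and Kesten \cite{Kesten}. Garet, Marchand, Procaccia and Th\'eret \cite{GMPT} extended it to laws on $[0,+\infty]$. Dembin \cite{Dembin} obtained a quantitative version for the chemical distance, namely the bound \eqref{eq:log} below, by building bypasses out of good boxes of side of order $|\log(q-p)|$. With a multiscale renormalization, Cerf and Dembin \cite{CD} improved it to a Lipschitz bound.

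The work closest to ours is that of Can, Nakajima and Nguyen \cite{CNN}, who gave a simpler proof of the Lipschitz bound, valid for general weights. They replace the passage time by a truncated one in a finite box, show that the limit is unchanged, and differentiate with Russo's formula. The effect of one edge is controlled by an effective radius, whose tail comes from a one-step renormalization, and these radii are summed along the geodesic with a lattice animal estimate. Gorski and Procaccia \cite{GP} followed this outline on transitive graphs of polynomial growth. Dubin and Gorski \cite{DG} did so in the continuum, with a penalized distance in place of the truncated one. All these proofs of the Lipschitz bound rely on estimates for the chemical distance of the type proved by Antal and Pisztora \cite{AP}.

We give a shorter proof of the following theorem, which contains the main results of \cite{Dembin} and \cite{CD} on the chemical distance. Here $\sS^{d-1}$ is the Euclidean unit sphere.

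\begin{thm}[Regularity of the time constant]\label{main}
Let $p_c(d)<p_0<1$. There is a constant $\kappa=\kappa(d,p_0)$ such that, whenever $p_0\leq p\leq q\leq1$,
\begin{equation}\label{eq:lip}
\sup_{x\in\sS^{d-1}}|\mu_p(x)-\mu_q(x)|\leq\kappa\,(q-p)\,.
\end{equation}
In particular, with $\kappa'=\kappa/|\log(1-p_0)|$ and $0\log0=0$,
\begin{equation}\label{eq:log}
\sup_{x\in\sS^{d-1}}|\mu_p(x)-\mu_q(x)|\leq\kappa'\,(q-p)|\log(q-p)|\,.
\end{equation}
\end{thm}

\noindent The proof rests on two observations. First, fix $a\in(p_c(d),p_0)$ and condition on a configuration of parameter $a$ in which $0$ and $nx$ lie in the infinite cluster, at distance of order $n$. As further edges are opened, the distance is a bounded function of finitely many variables, so Russo's formula applies to it directly. Moreover, if we delete an added edge from a geodesic, its two endpoints stay connected to each other and to infinity. This holds for every such edge, however close to the ends of the geodesic. Second, we do not need an efficient bypass. Take the smallest box in which the two endpoints reconnect, and bound the length of the bypass by the volume of this box. If the box is large, two disjoint clusters go from its center almost to its boundary. This is exponentially unlikely, which absorbs the polynomial loss.

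Let $\cB_{\mu_p}$ be the unit ball of the norm $\mu_p$, and let $d_\cH$ be the Euclidean Hausdorff distance.

\begin{cor}[Regularity of the asymptotic shapes]\label{shapes}
With the notation of Theorem \ref{main}, we have $d_\cH(\cB_{\mu_p},\cB_{\mu_q})\leq\kappa\,(q-p)$.
\end{cor}

Section \ref{defs} fixes the notation and states the results that we quote. Section \ref{modif} bounds the cost of the bypasses by a count of bad vertices. Section \ref{bad} shows that bad vertices are rare, and Section \ref{proba} shows that a path meets few of them. Theorem \ref{main} and Corollary \ref{shapes} are proved in Section \ref{reg}.

\begin{rk}
The idea of combining Russo's formula with a lattice animal bound is taken from \cite{CNN}. A cluster of smaller parameter already serves to anchor the endpoints in \cite{GMPT,Dembin}. The arguments of Sections \ref{bad} and \ref{proba} are classical; they are credited there and written out in full. Our contribution consists of the two observations above. They remove the auxiliary distance and its comparison with the true one, the effective radius, and all tail estimates on the lengths of geodesics and bypasses. Unlike \cite{CNN}, we treat only the chemical distance.
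\end{rk}

\section{Definitions and preliminary results}\label{defs}

A subgraph $G$ of the nearest neighbor lattice $\sZ^d$ is identified with its set of edges, and $G-e$ is $G$ with the edge $e$ removed. We write $D^G$ for the graph distance in $G$. For an integer $r\geq0$, let
$$B_r(u)=\{w\in\sZ^d:\|w-u\|_\infty\leq r\}\,,\qquad\partial B_r(u)=\{w\in\sZ^d:\|w-u\|_\infty=r\}\,,$$
and $B_r=B_r(0)$. The edges of a box are those with both endpoints in it.

Attach to the edges independent uniform variables $U_e$ on $[0,1]$. The edge $e$ is $p$-open if $U_e\leq p$, and $p$-closed otherwise. Let $\cG_p$ be the graph of $p$-open edges and let $D_p=D^{\cG_p}$. For $p>p_c(d)$, the graph $\cG_p$ has almost surely a unique infinite cluster $\sC_p$, and $\theta_p=\Prb(0\in\sC_p)>0$. For these facts and for the FKG inequality, see \cite{Grimmett}. About the time constant we use only its existence \cite{GM04}, in the following form.

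\begin{prop}\label{existence}
For $p>p_c(d)$, there is a norm $\mu_p$ on $\sR^d$ such that, for every $x\in\sZ^d$,
$$\lim_{n\to\infty}\left(\frac{D_p(0,nx)}{n}-\mu_p(x)\right)\ind_{\{0,\,nx\in\sC_p\}}=0\qquad\text{a.s.}$$
\end{prop}

\noindent The product is understood to be $0$ when the indicator is. In \cite{Dembin}, the points $0$ and $nx$ are first moved to the nearest points of $\sC_p$. This defines the same constant, since they do not move on the event $\{0,nx\in\sC_p\}$, whose probability is at least $\theta_p^2$.

We also quote two textbook facts. Each concerns a monotone event at a single value of the parameter.

\begin{prop}\label{classical}
Let $p_c(d)<p_0<1$.
\begin{enumerate}[(i)]
\item If $d=2$, there is $c>0$ such that $\Prb(0\leftrightarrow\partial B_r\text{ in }\cG_{1-p_0})\leq\exp(-cr)$ for all $r\geq1$.
\item If $d\geq3$, there are an integer $L\geq1$ and $\delta>0$ such that, for all $n\geq1$, any two given vertices of the slab $[-n,n]^{d-1}\times[0,L]$ are joined by a $p_0$-open path inside this slab with probability at least $\delta$.
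\end{enumerate}
\end{prop}

\noindent Part (i) combines $p_c(2)=1/2$ with subcritical exponential decay \cite[Theorems 11.11 and 5.4]{Grimmett}. Part (ii) is \cite[Lemma 7.78]{Grimmett}, a form of the theorem of Grimmett and Marstrand \cite{GrM}.

\section{Modification of a path}\label{modif}

This section is deterministic.

\begin{defn}\label{defbad}
Let $r\geq1$. A vertex $u$ is $r$-bad for a subgraph $G$ if it has a lattice neighbor $v$ with the following property: in the restriction of $G-\langle u,v\rangle$ to $B_r(u)$, both $u$ and $v$ are connected to $\partial B_r(u)$, but they are not connected to each other. By convention, every vertex is $0$-bad.
\end{defn}

\noindent Whether $u$ is $r$-bad depends only on the edges of $B_r(u)$. For an integer $\ell\geq1$, let
$$N_r(G,\ell)=\max\ \big|\{0\leq i<m:\ u_i\text{ is $r$-bad for }G\}\big|\,,$$
where the maximum is over all self-avoiding lattice paths $(u_0,\dots,u_m)$ with $u_0=0$ and $m\leq\ell$. These paths need not lie in $G$.

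\begin{lem}\label{bypass}
Let $H\subset G$ be two subgraphs. Suppose that $0$ and $y$ belong to the same infinite component of $H$, and that $D^G(0,y)\leq\ell$. Then
$$\sum_{e\in G\setminus H}\Big(D^{G-e}(0,y)-D^G(0,y)\Big)\leq\sum_{r\geq0}(2r+3)^d\,N_r(G,\ell)\,.$$
\end{lem}

\begin{proof}
Fix a geodesic $(u_0,\dots,u_m)$ from $0$ to $y$ in $G$. Only its edges contribute to the left-hand side. Let $e=\langle u_i,u_{i+1}\rangle$ be one of them, with $e\notin H$. In $G-e$, the two remaining pieces of the geodesic join $u_i$ to $0$ and $u_{i+1}$ to $y$. As $H\subset G-e$, the vertices $u_i$ and $u_{i+1}$ lie in the same infinite component of $G-e$.

Let $r\geq0$ be the least integer such that they are connected in $G-e$ inside $B_{r+1}(u_i)$. Then $u_i$ is $r$-bad. Indeed, if $r\geq1$, the two vertices are not connected inside $B_r(u_i)$, and each of them is connected to $\partial B_r(u_i)$ because its component is infinite. Now replace $e$ by a self-avoiding path of $G-e$ inside $B_{r+1}(u_i)$. This path has fewer than $(2r+3)^d$ edges, so
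$$D^{G-e}(0,y)-D^G(0,y)\leq\sum_{r\geq0}(2r+3)^d\,\ind_{\{u_i\text{ is $r$-bad for }G\}}\,.$$
Summing over $i$ gives the result, since $m\leq\ell$.
\end{proof}

\section{Control of the probability that a vertex is bad}\label{bad}

Set $\pi_r(p)=\Prb(0\text{ is $r$-bad for }\cG_p)$. The next estimate is of a standard kind; for $d\geq3$ we follow the layer by layer argument of \cite[Section 7.4]{Grimmett}. We give the proof because the event is not monotone and we need a bound that is uniform in $p$.

\begin{lem}\label{twoarms}
Let $p_c(d)<p_0<1$. There are $A,c>0$, depending only on $d$ and $p_0$, such that $\pi_r(p)\leq A\exp(-cr)$ for all $p\in[p_0,1]$ and $r\geq0$.
\end{lem}

\begin{proof}
Fix a neighbor $v$ of $0$ and put $e=\langle0,v\rangle$. For $r\geq1$, let $E_r$ be the event that the property of Definition \ref{defbad} holds for $u=0$, this $v$ and $G=\cG_p$. There are $2d$ choices of $v$, so it is enough to bound $\Prb(E_r)$.

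\smallskip
\noindent\emph{Case $d\geq3$.} Take $L$ and $\delta$ from Proposition \ref{classical}(ii), and let $R=r+L+1$. The layer $S=B_R\setminus B_r$ is the union of the $2d$ slabs $\{w\in B_R:\pm w_i>r\}$. Each is a copy of $[-R,R]^{d-1}\times[0,L]$, and two slabs with different indices $i$ intersect. Any two vertices of $S$ are thus linked by a chain of at most three slabs. By the FKG inequality, they are joined inside $S$ by a $p_0$-open path, which is also $p$-open, with probability at least $\delta^3$.

Condition on the states of the edges of $B_r$, and suppose that $E_r$ occurs. Select $w,z\in\partial B_r$ connected respectively to $0$ and $v$ in $\cG_p-e$ inside $B_r$, and select neighbors $w',z'\in S$ of $w,z$. With conditional probability at least $p_0^2\delta^3$, the edges $\langle w,w'\rangle$ and $\langle z,z'\rangle$ are $p$-open and $w'$ is connected to $z'$ inside $S$. In that case $E_R$ fails. Since $E_R\subset E_r$, we obtain
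$$\Prb(E_{r+L+1})\leq(1-p_0^2\delta^3)\,\Prb(E_r)\,,$$
and the bound follows by iteration.

\smallskip
\noindent\emph{Case $d=2$.} On $E_r$, the edge $e$ and the $p$-closed edges together separate $0$ from $v$ in the plane graph $B_r$. Extract a minimal separating set; it contains $e$. By planar duality, it is the set of edges crossed by a cycle of the dual graph of $B_r$. This cycle visits the outer face, for otherwise it would separate one of $0,v$ from $\partial B_r$, contrary to $E_r$. Following the cycle away from $e$, we find a path of the dual lattice that starts at one of the four points $(\pm\frac12,\pm\frac12)$, leaves $[-r,r]^2$, and crosses only $p$-closed edges. These edges are also $p_0$-closed, and the duals of the $p_0$-closed edges form a percolation of parameter $1-p_0$. Proposition \ref{classical}(i) gives $\Prb(E_r)\leq4\exp(-cr)$.
\end{proof}

\section{Probabilistic estimates}\label{proba}

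We now count bad vertices along all paths at once, so that the correlation between the geodesic and its surroundings plays no role. Bounds of this form come from the theory of greedy lattice animals \cite{CGGK,Martin}, and the splitting into independent families is as in \cite{CNN}. For paths, a union bound is enough.

\begin{prop}\label{count}
For all $p\in[0,1]$, $r\geq0$ and $\ell\geq1$,
$$\E\big[N_r(\cG_p,\ell)\big]\leq18\,(2r+1)^d\,\pi_r(p)^{1/d}\,\ell\,.$$
\end{prop}

\begin{proof}
Let $Z$ be one of the $(2r+1)^d$ cosets of $(2r+1)\sZ^d$. The boxes $B_r(u)$, $u\in Z$, are disjoint, so the vertices of $Z$ are $r$-bad independently of each other. Define $K$ in the same way as $N_r(\cG_p,\ell)$, but counting only vertices of $Z$. It suffices to prove that $\E[K]\leq2t$, where $t=9\,\pi_r(p)^{1/d}\ell$.

We have $K\leq\ell$. Let $1\leq k\leq\ell$. If $K\geq k$, there are distinct $r$-bad vertices $z_1,\dots,z_k\in Z$ such that the vector
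$$(z_1,\ z_2-z_1,\ \dots,\ z_k-z_{k-1})\in\sZ^{dk}$$
has norm $\|\cdot\|_1$ at most $\ell$. Choosing the signs and then the absolute values of the coordinates, and using $\binom nj\leq(3n/j)^j$, we see that the number of such vectors is at most
$$2^{dk}\binom{\ell+dk}{dk}\leq\left(\frac{6\ell}{dk}+6\right)^{dk}\leq\left(\frac{9\ell}{k}\right)^{dk}\,.$$
Any $k$ distinct vertices of $Z$ are all $r$-bad with probability $\pi_r(p)^k$. Hence $\Prb(K\geq k)\leq(t/k)^{dk}$. As $dk\geq2$, it follows that
\[
\E[K]\leq\sum_{k\geq1}\min\left(1,\frac{t^2}{k^2}\right)\leq\int_0^\infty\min\left(1,\frac{t^2}{s^2}\right)ds=2t\,.\qedhere
\]
\end{proof}

\section{Regularity of the time constant}\label{reg}

Fix $p_0\in(p_c(d),1)$ and set $a=(p_c(d)+p_0)/2$. For $y\in\sZ^d$ and an integer $\ell\geq1$, consider the event
$$F(y,\ell)=\{0\in\sC_a,\ D_a(0,y)\leq\ell\}\,,$$
which depends only on $\cG_a$.

\begin{lem}\label{russo}
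There is $C=C(d,p_0)$ such that, for all $y$, $\ell$ and $p_0\leq p\leq q\leq1$,
$$0\leq\E\Big[\big(D_p(0,y)-D_q(0,y)\big)\ind_{F(y,\ell)}\Big]\leq C\,\ell\,(q-p)\,.$$
\end{lem}

\begin{proof}
The lower bound holds because $\cG_p\subset\cG_q$. For the upper bound, condition on $\cG_a$ and suppose that $F(y,\ell)$ occurs. Let $W$ be the finite set of $a$-closed edges of $B_\ell$, and put $f(\xi)=D^{\cG_a\cup\xi}(0,y)$ for $\xi\subset W$. In any graph $G\supset\cG_a$, the geodesics from $0$ to $y$ have length at most $\ell$ and stay in $B_\ell$, so that $D^G(0,y)=f(G\cap W)$.

For $s\in(a,1]$, let $\xi_s=\cG_s\cap W$. Given $\cG_a$, this set contains each edge of $W$ independently with probability $(s-a)/(1-a)$. Thus $\varphi(s)=\E[f(\xi_s)\mid\cG_a]$ is a polynomial in $s$. Differentiating it gives Russo's formula:
\begin{align*}
-\varphi'(s)&=\frac1{1-a}\sum_{e\in W}\E\Big[f(\xi_s\setminus\{e\})-f(\xi_s\cup\{e\})\,\Big|\,\cG_a\Big]\\
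&=\frac1{s-a}\,\E\Bigg[\sum_{e\in\xi_s}\Big(D^{\cG_s-e}(0,y)-D^{\cG_s}(0,y)\Big)\,\Bigg|\,\cG_a\Bigg]\,.
\end{align*}
The second equality holds because the difference in the first line does not depend on whether $e\in\xi_s$. Lemma \ref{bypass}, applied to $H=\cG_a$ and $G=\cG_s$, now shows that for $s\geq p_0$,
$$-\varphi'(s)\leq\frac1{p_0-a}\sum_{r\geq0}(2r+3)^d\,\E\big[N_r(\cG_s,\ell)\,\big|\,\cG_a\big]\,.$$
We integrate over $s\in[p,q]$ and take the expectation on $F(y,\ell)$. The right-hand side is nonnegative, so we may drop the restriction to this event there, which leaves unconditional expectations:
$$\E\Big[\big(D_p(0,y)-D_q(0,y)\big)\ind_{F(y,\ell)}\Big]\leq\frac1{p_0-a}\int_p^q\sum_{r\geq0}(2r+3)^d\,\E\big[N_r(\cG_s,\ell)\big]\,ds\,.$$
By Proposition \ref{count} and Lemma \ref{twoarms}, the claim holds with
\[
C=\frac{18A^{1/d}}{p_0-a}\sum_{r\geq0}(2r+3)^{2d}\exp(-cr/d)<\infty\,.\qedhere
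\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x\in\sZ^d\setminus\{0\}$, $\ell_n=\lceil2n\mu_a(x)\rceil$ and $F_n=F(nx,\ell_n)$. The FKG inequality gives $\Prb(0,nx\in\sC_a)\geq\theta_a^2$. By Proposition \ref{existence} at parameter $a$, we deduce that
$$\liminf_{n\to\infty}\Prb(F_n)\geq\theta_a^2\,.$$
On $F_n$, we have $0,nx\in\sC_p\subset\sC_q$ and $D_q(0,nx)\leq D_p(0,nx)\leq\ell_n$. Proposition \ref{existence} at parameters $p$ and $q$ and bounded convergence therefore yield
$$\frac1n\,\E\Big[\big(D_p(0,nx)-D_q(0,nx)\big)\ind_{F_n}\Big]=\big(\mu_p(x)-\mu_q(x)\big)\Prb(F_n)+o(1)\,.$$
Divide by $\Prb(F_n)$, apply Lemma \ref{russo} and let $n$ tend to infinity. We get
\begin{equation}\label{eq:final}
0\leq\mu_p(x)-\mu_q(x)\leq\frac{2C}{\theta_a^2}\,\mu_a(x)\,(q-p)\,.
\end{equation}
Norms are homogeneous and continuous, so \eqref{eq:final} extends to $\mathbb{Q}^d$ and then to $\sR^d$. This proves \eqref{eq:lip} with $\kappa=2C\theta_a^{-2}\max_{\sS^{d-1}}\mu_a$. Finally, if $p<q$ then $q-p\leq1-p_0<1$, so $|\log(q-p)|\geq|\log(1-p_0)|$ and \eqref{eq:log} follows.
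\end{proof}

\begin{proof}[Proof of Corollary \ref{shapes}]
By \eqref{eq:final}, we have $\cB_{\mu_p}\subset\cB_{\mu_q}$. Conversely, let $x\in\cB_{\mu_q}$. The chemical distance dominates the lattice distance, so $\|x\|_2\leq\|x\|_1\leq\mu_q(x)\leq1$. By \eqref{eq:lip}, $\mu_p(x)\leq1+\kappa(q-p)$. The point $x/(1+\kappa(q-p))$ thus belongs to $\cB_{\mu_p}$, and it lies within distance $\kappa(q-p)$ of $x$.
\end{proof}

\begin{rk}
The logarithm in \cite{Dembin} is the common scale at which all the bypasses are built. Here the edges are closed one at a time, and each is bypassed at its own scale. Lemma \ref{twoarms} is used only to ensure that $\sum_r r^{2d}\sup_{p\geq p_0}\pi_r(p)^{1/d}$ is finite. Any uniform bound of order $r^{-\alpha}$ with $\alpha>d(2d+1)$ would serve equally well.
\end{rk}

\end{document}
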